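\documentclass[11pt, oneside]{amsart}
\usepackage{geometry,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CF}{\mathbb{C}\mathcal{F}_n}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}

\title{The face algebra of the braid arrangement through words in monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The symmetric group and Solomon's descent algebra have commuting actions on the face algebra of the braid arrangement. Commins described the joint structure by a generating function indexed by Lyndon words, using the equivariant homology of the set partition lattice. We give a short, elementary proof of her theorem. The invariants of a Young subgroup have a basis of words whose letters are monomials, and on this space both actions of the descent algebra are triangular in a Poincar\'e--Birkhoff--Witt basis. It follows that the generating function is an Euler product, which is identified by counting words.
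\end{abstract}

\maketitle

\section{Introduction}

In this paper, we give a short proof of a theorem of Commins \cite{Commins} that links the symmetric group $S_n$, Solomon's descent algebra $\Sigma_n$, and the face algebra $\CF$ of the braid arrangement.

Solomon introduced the descent algebra in \cite{Solomon}, and Garsia--Reutenauer \cite{GR} worked out its idempotents and Cartan invariants in type $A$ by means of the free Lie algebra. The face algebra came to prominence through the random walks of Bidigare--Hanlon--Rockmore \cite{BHR} and Brown \cite{Brown}. Its representation theory is developed in \cite{AMbook,Saliola,Schocker}.

Bidigare \cite{Bidigare} joined the two subjects by showing that the $S_n$-invariants of $\CF$ form an algebra antiisomorphic to $\Sigma_n$. Every $S_n$-isotypic subspace $(\CF)^\nu$ is therefore a $\Sigma_n$-module, and Commins asked the following.

\begin{question}\label{q:main}
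Which simple $\Sigma_n$-modules occur as composition factors of $(\CF)^\nu$, and how often?
\end{question}

Her answer is the theorem below \cite[Theorem 1.2]{Commins}. Here $M_\lambda$ is the simple $\Sigma_n$-module indexed by $\lambda\vdash n$, $f^\nu$ is the dimension of the irreducible $S_n$-representation indexed by $\nu$, $K_{\nu,\mu}$ is a Kostka number, and $r_\mu$ is the number of compositions that rearrange to $\mu$. The higher Lie characters $L_\rho$ and the rest of the notation are defined in Section~\ref{sec:answer}.

\begin{thm}[Commins]\label{thm:intro}
For each $\nu\vdash n$ there is a decomposition into $\Sigma_n$-modules
\[
(\CF)^\nu=\bigoplus_{\mu\vdash n}N^\nu_\mu,\qquad \dim N^\nu_\mu=f^\nu\, r_\mu\, K_{\nu,\mu}.
\]
In particular, $N_\mu^\nu=0$ unless $\nu$ dominates $\mu$. The composition multiplicity of $M_\lambda$ in $N^\nu_\mu$ is $f^\nu\cdot\langle s_\nu,[\yy_\lambda\zz_\mu]F\rangle$, where
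\[
F=\prod_{\substack{\text{Lyndon}\\ w}}\ \sum_{\substack{\text{partitions}\\ \rho}}\yy_{\rho\cdot|w|}\,\zz_{w^{|\rho|}}\,L_\rho[h_w].
\]
\end{thm}

The only earlier proof we know is the one in \cite[\S5]{Commins}. It uses Saliola's quiver presentation of $\CF$ to pass to the twisted homology of intervals of set partitions, determines their stabilizers as products of wreath products, applies results of Sundaram and Wachs, and constructs a bijection of necklaces. Commins--Steinberg \cite{CS} have since extended its topological step to a large class of left regular bands. Our proof needs none of these steps. Beyond the definitions and basic facts about symmetric functions, it rests on two textbook results: the Poincar\'e--Birkhoff--Witt (PBW) theorem and the factorization of a word into Lyndon words.

The method has clear ancestors. Letting the descent algebra act on products of Lie elements is the idea of Garsia--Reutenauer \cite{GR}. Patras \cite{Patras} carried it over to graded Hopf algebras, and Aguiar--Mahajan \cite{AM} to Hopf monoids in species, including the one spanned by faces. The closest argument to ours is that of Pang \cite[Theorem 3.5]{Pang}, \cite{PangB}, who uses PBW bases to find the eigenvalues of descent operators and expresses their multiplicities by an infinite product. Ordering faces by their supports to obtain triangular matrices goes back to \cite{BHR,Brown}, and the free algebra on monomials appears in Novelli--Thibon's work on noncommutative multi-symmetric functions \cite{NT}. We add two observations. First, on the invariants of Young subgroups, a single PBW basis keeps track of $S_n$ and of both actions of the descent algebra. Second, the two sides of Commins's identity then need only be compared at $\yy=1$.

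\vspace{.5cm}
\noindent\textbf{Outline of paper.} Section~\ref{sec:background} collects background, and Section~\ref{sec:refine} restates Question~\ref{q:main} as a character computation. Section~\ref{sec:answer} states the main theorem (Theorem~\ref{thm:main}), deduces Theorem~\ref{thm:intro} from it, and gives an example. The proof occupies Section~\ref{sec:proof}. We close with a comment on other Coxeter types in Section~\ref{sec:general}.

\section{Background}\label{sec:background}

\subsection{The face algebra and its invariant subalgebra}\label{sec:faces}
A \textbf{face} is an ordered set partition $f=(f_1,\ldots,f_r)$ of $[n]=\{1,\ldots,n\}$. The faces form a monoid $\mathcal F_n$, in which $fg$ lists the nonempty sets $f_i\cap g_j$ in lexicographic order of $(i,j)$. The \textbf{support} $\sigma(f)$ is the underlying unordered set partition. We write $X\le Y$ when $X$ refines $Y$, so that $\sigma(fg)=\sigma(f)\wedge\sigma(g)$. Two facts are immediate from the definition of the product.
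\begin{enumerate}
\item[(F1)] If $\sigma(g)\le\sigma(f)$, then $gf=g$, while $fg$ lists the blocks of $g$ lying in $f_1$, then those lying in $f_2$, and so on, keeping their order within each group.
\item[(F2)] Otherwise, both $fg$ and $gf$ have more blocks than $g$.
\end{enumerate}

The group $S_n$ acts on $\CF$ by algebra automorphisms. Hence its action commutes with left and right multiplication by the invariant subalgebra $A_n:=(\CF)^{S_n}$. This subalgebra has a basis $\{B_\alpha\}$ indexed by compositions $\alpha$ of $n$, where $B_\alpha$ is the sum of the faces with block sizes $\alpha$. By Bidigare's theorem, right $\Sigma_n$-modules are the same as left $A_n$-modules. We work with $A_n$ throughout.

\subsection{Simple modules and idempotents}
For a set partition $X$, put $\theta_X(f)=1$ if $X\le\sigma(f)$ and $\theta_X(f)=0$ otherwise. This defines an algebra homomorphism $\CF\to\C$. Its restriction to $A_n$ depends only on the partition $\lambda$ formed by the block sizes of $X$, and we call it $\theta_\lambda$.

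For $\alpha=(\alpha_1,\ldots,\alpha_r)$, an \textbf{$\alpha$-deal} of a list $(d_1,\ldots,d_k)$ of positive integers is a map $\varphi:[k]\to[r]$ with $\sum_{\varphi(j)=i}d_j=\alpha_i$ for every $i$. We think of $\varphi(j)$ as the pile that receives item $j$. Choosing a face $f$ with block sizes $\alpha$ and $X\le\sigma(f)$ amounts to dealing the blocks of $X$ into piles of these sizes. So for any rearrangement $(d_1,\ldots,d_k)$ of $\lambda$,
\begin{equation}\label{eq:deals}
\theta_\lambda(B_\alpha)=\#\{\alpha\text{-deals of }(d_1,\ldots,d_k)\}.
\end{equation}

The homomorphisms $\theta_\lambda$, for $\lambda\vdash n$, are distinct and afford all the simple $A_n$-modules $M_\lambda$ (see \cite{Solomon,Bidigare}). Fix any complete family $\{E_\lambda:\lambda\vdash n\}$ of primitive orthogonal idempotents of $A_n$, indexed\footnote{This is the indexing of \cite{Commins}. The idempotents there are conjugate to the orbit sums of Saliola's idempotents $\widehat E_X$ \cite[Theorem 5.2]{Saliola}. Each $\widehat E_X$ involves only faces with $\sigma(f)\le X$, and the coefficients of those with $\sigma(f)=X$ sum to $1$. Thus $\theta_X(\widehat E_X)=1$, and orthogonality gives \eqref{eq:idem}.} so that
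\begin{equation}\label{eq:idem}
\theta_\lambda(E_\mu)=\delta_{\lambda\mu}.
\end{equation}
We will use no other information about these idempotents.

\subsection{Symmetric functions}
Symmetric functions are taken in the variables $x_1,x_2,\ldots$, with the notation of \cite{Macdonald}. If $U$ is an $S_n$-representation with Frobenius characteristic $\ch(U)$, and $\xx^\gamma$ is a monomial of degree $n$ with associated Young subgroup $S_\gamma$, then Frobenius reciprocity gives
\begin{equation}\label{eq:young}
[\xx^\gamma]\,\ch(U)=\langle \ch(U),h_\gamma\rangle=\dim U^{S_\gamma}.
\end{equation}
Here and below, square brackets in front of a series extract a coefficient. If a symmetric function $\psi$ is a sum of monomials $q$, repetitions allowed, then the plethysm $\phi[\psi]$ is $\phi$ evaluated at those monomials. In particular,
\begin{equation}\label{eq:H}
\sum_{i\ge0}t^i\,h_i[\psi]=\prod_q\frac1{1-tq}.
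\end{equation}

\subsection{The PBW theorem}\label{sec:pbw}
Let $T$ be the free associative $\C$-algebra on an alphabet, with the words as a basis. A \textbf{bracket} is either a letter or a commutator $[Q,R]=QR-RQ$ of two brackets. The brackets span the free Lie algebra, whose enveloping algebra is $T$. Choose a basis $\mathcal P$ of the free Lie algebra consisting of brackets, and order it totally. A \textbf{standard product} is a product $P_1\cdots P_k$ with $k\ge0$ and $P_1\le\cdots\le P_k$ in $\mathcal P$.

\begin{thm}[PBW; see {\cite[Chapter 0]{Reutenauer}}]\label{thm:pbw}
The standard products form a basis of $T$. Reordering the factors of a standard product changes it by a linear combination of standard products with fewer factors.
\end{thm}

\section{Refining the question}\label{sec:refine}

As in \cite[\S3]{Commins}, set $N^\nu_\mu:=(\CF)^\nu E_\mu$. The following reduction is due to Commins.

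\begin{prop}\label{prop:reduce}
As left $A_n$-modules, $(\CF)^\nu=\bigoplus_{\mu\vdash n}N^\nu_\mu$, and
\[
[N^\nu_\mu:M_\lambda]=f^\nu\cdot\langle s_\nu,\ch(E_\lambda\CF E_\mu)\rangle.
\]
\end{prop}

\begin{proof}
The decomposition holds because the $E_\mu$ are orthogonal idempotents with sum $1$. By \eqref{eq:idem}, the trace of $E_\lambda$ on $N^\nu_\mu$ counts the composition factors isomorphic to $M_\lambda$. This trace is the dimension of $E_\lambda N^\nu_\mu$, which is the $\nu$-isotypic subspace of $E_\lambda\CF E_\mu$.
\end{proof}

Question~\ref{q:main} thus asks for the series
\[
G:=\sum_{n\ge0}\ \sum_{\lambda,\mu\vdash n}\yy_\lambda\,\zz_\mu\,\ch(E_\lambda\CF E_\mu),
\]
where $\yy_\lambda=y_{\lambda_1}y_{\lambda_2}\cdots$, $\zz_\mu=z_{\mu_1}z_{\mu_2}\cdots$, and the term $n=0$ is $1$.

\section{The answer}\label{sec:answer}

\subsection{Lyndon words and higher Lie characters}
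A nonempty word on a totally ordered alphabet is \textbf{Lyndon} if it precedes all its nontrivial rotations, strictly, in lexicographic order. Each word has a unique factorization into a weakly decreasing sequence of Lyndon words \cite[Theorem 5.1.5]{Lothaire}.

Let $L_m$ be the sum of $x_{v_1}\cdots x_{v_m}$ over the Lyndon words $v$ of length $m$ on $\{1,2,\ldots\}$. This is the Frobenius characteristic of the Lie representation of $S_m$ \cite{GeR,Reutenauer}, and it agrees with the homological definition of $L_m$ in \cite{Commins} by \cite[Theorem 7.3]{Stanley}. For a partition $\rho$ with $i_m$ parts equal to $m$, the \textbf{higher Lie character} is
\[
L_\rho:=\prod_{m\ge1}h_{i_m}[L_m].
\]
It enumerates the words whose Lyndon factors have lengths $\rho$, whence Thrall's identity $\sum_{\rho\vdash j}L_\rho=h_1^j$ \cite{Thrall}.

For a word $w=w_1\cdots w_k$ on $\{1,2,\ldots\}$, write $|w|=\sum w_i$, $h_w=\prod h_{w_i}$, $\zz_w=\prod z_{w_i}$ and $\zz_{w^j}=\zz_w^{\,j}$. The partition $\rho\cdot|w|$ is obtained by multiplying each part of $\rho$ by $|w|$. In the series $F$ of Theorem~\ref{thm:intro}, $w$ runs over the Lyndon words on $\{1,2,\ldots\}$, and $\rho$ may be empty. Write $\yy=1$ for the substitution $y_1=y_2=\cdots=1$. Thrall's identity, followed by Lyndon factorization, gives
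\begin{equation}\label{eq:F1}
F\big|_{\yy=1}=\prod_{\substack{\text{Lyndon}\\ w}}\ \sum_{j\ge0}(\zz_wh_w)^j=\sum_{\substack{\text{compositions}\\ \alpha}}\zz_\alpha h_\alpha.
\end{equation}

\subsection{The main theorem}
This is the identity of \cite[\S4.2]{Commins}.

\begin{thm}[Commins]\label{thm:main}
We have $G=F$. That is,
\[
\sum_{n\ge0}\ \sum_{\lambda,\mu\vdash n}\yy_\lambda\zz_\mu\,\ch(E_\lambda\CF E_\mu)
=\prod_{\substack{\text{Lyndon}\\ w}}\ \sum_{\substack{\text{partitions}\\ \rho}}\yy_{\rho\cdot|w|}\,\zz_{w^{|\rho|}}\,L_\rho[h_w].
\]
\end{thm}

Theorem~\ref{thm:intro} follows at once. Proposition~\ref{prop:reduce} supplies the decomposition and the multiplicities. Summing these over $\lambda$ and using \eqref{eq:F1} gives $\dim N^\nu_\mu=f^\nu\langle s_\nu,r_\mu h_\mu\rangle=f^\nu r_\mu K_{\nu,\mu}$.

\subsection{Words in monomials, and an example}\label{sec:words}
Let $\mathcal A$ be the alphabet whose letters are the nonconstant monomials in $x_1,x_2,\ldots$. Thus $(x_1^2)(x_2)$, $(x_2)(x_1^2)$ and $(x_1^2x_2)$ are three different words. A letter $a$ has \textbf{weight} $\wt(a)=z_{\deg a}\,a$, and the weight of a word is the product of the weights of its letters. From now on, \textbf{degree} means total degree in the $x$'s. Our proof also yields the following counting rule, for any total order on $\mathcal A$.

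\begin{cor}\label{cor:words}
The coefficient of $\xx^\gamma$ in $\ch(E_\lambda\CF E_\mu)$ is the number of words on $\mathcal A$ of weight $\zz_\mu\xx^\gamma$ whose Lyndon factors have degrees rearranging to $\lambda$.
\end{cor}

For $\xx^\gamma=x_1^n$, these words are just compositions, and we recover the Cartan invariants of Garsia--Reutenauer \cite[Theorem 5.4]{GR}. For $\mu=1^n$, every letter is a single variable, and we recover the character $L_\lambda$ found by Uyemura-Reyes \cite{UR}.

\begin{example}
Take $\mu=(2,1,1)$ and $\xx^\gamma=x_1^3x_2$. Name the relevant letters $a=x_1$, $b=x_2$, $c=x_1^2$, $d=x_1x_2$, with $a<b<c<d$. The table lists the nine words of weight $\zz_\mu\xx^\gamma$, with bars between Lyndon factors.
\[
\begin{array}{c|c|c|c}
\lambda&\text{words}&[\yy_\lambda\zz_\mu]F&[\yy_\lambda\zz_\mu\xx^\gamma]F\\ \hline
(4)&abc,\quad acb,\quad aad&h_1^2h_2&3\\
(3,1)&b|ac,\quad bc|a,\quad ad|a&h_1^2h_2&3\\
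(2,2)&c|ab&e_2h_2&1\\
(2,1,1)&c|b|a,\quad d|a|a&h_2^2&2
\end{array}
\]
\end{example}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Outline of proof}
There are three steps.

\smallskip\noindent\textbf{Step 1.} We express the coefficients of $G$ as ranks of operators on spaces of words in monomials (Lemma~\ref{lem:words}).

\smallskip\noindent\textbf{Step 2.} We show that these operators are triangular in the basis of standard products. This writes $G$ as an infinite product (Proposition~\ref{prop:euler}).

\smallskip\noindent\textbf{Step 3.} We observe that $F$ is a product of the same kind, and that such a product is determined by its value at $\yy=1$ (Lemma~\ref{lem:unique}).

\smallskip
Throughout, $T$ and $\mathcal P$ are as in Section~\ref{sec:pbw}, for the alphabet $\mathcal A$ of Section~\ref{sec:words}. All the words in a product of brackets have the same weight, so such a product has a weight, a degree and a number of letters. The words of any given weight are finite in number, and by Theorem~\ref{thm:pbw} the standard products of that weight form a basis of their span.

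\subsection{From faces to words}
Fix a monomial $\xx^\gamma=x_{c(1)}\cdots x_{c(n)}$, with $n\ge1$ and $c(1)\le\cdots\le c(n)$. Then $S_\gamma$ is the group of permutations of $[n]$ that preserve $c$. Let $T_\gamma\subset T$ be the span of the words whose letters multiply to $\xx^\gamma$. Define a linear map $\omega:\CF\to T_\gamma$ by replacing each block with a monomial:
\[
\omega(g_1,\ldots,g_\ell):=(a_1)\cdots(a_\ell),\qquad a_j=\prod_{i\in g_j}x_{c(i)}.
\]
For instance, if $\xx^\gamma=x_1^3x_2$, then $\omega(\{2\},\{1,4\},\{3\})=(x_1)(x_1x_2)(x_1)$.

\begin{lemma}\label{lem:words}
The rule $b\cdot\omega(g)\cdot b':=\omega(bgb')$, for $b,b'\in A_n$, makes $T_\gamma$ an $A_n$-bimodule, and
\[
[\xx^\gamma]\,\ch(E_\lambda\CF E_\mu)=\dim\,(E_\lambda\cdot T_\gamma\cdot E_\mu).
\]
\end{lemma}

\begin{proof}
Every word in $T_\gamma$ comes from a face, and two faces give the same word exactly when they lie in the same $S_\gamma$-orbit. So $\omega$ is the composite of the averaging map $\CF\to(\CF)^{S_\gamma}$ with a linear isomorphism $(\CF)^{S_\gamma}\to T_\gamma$. Averaging commutes with left and right multiplication by $A_n$. Hence the rule is well defined, and $E_\lambda\cdot T_\gamma\cdot E_\mu$ is isomorphic to $(E_\lambda\CF E_\mu)^{S_\gamma}$. Now apply \eqref{eq:young}.
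\end{proof}

\subsection{Triangularity}
Given brackets $P_1,\ldots,P_k$ and an $\alpha$-deal $\varphi$ of their degrees, let $P^\varphi$ be the product of the brackets in pile $1$, then those in pile $2$, and so on, keeping their order within each pile. The next lemma is our form of Garsia--Reutenauer's rule \cite{GR} for acting on a product of Lie elements.

\begin{lemma}\label{lem:deal}
Let $p=P_1\cdots P_k$ be a product of brackets, with weight $\zz_\mu\xx^\gamma$ and $\ell$ letters. Modulo the span of the words in $T_\gamma$ with more than $\ell$ letters,
\[
p\cdot B_\alpha\equiv\theta_\mu(B_\alpha)\,p
\qquad\text{and}\qquad
B_\alpha\cdot p\equiv\sum_\varphi P^\varphi,
\]
where $\varphi$ runs over the $\alpha$-deals of $(\deg P_1,\ldots,\deg P_k)$.
\end{lemma}

\begin{proof}
Suppose first that every $P_j$ is a letter. Then $p=\omega(g)$ for a face $g$ whose block sizes rearrange to $\mu$. By (F2), a face $f$ in the sum $B_\alpha$ contributes only longer words unless $\sigma(g)\le\sigma(f)$. The faces with $\sigma(g)\le\sigma(f)$ correspond to the $\alpha$-deals $\varphi$, and for them (F1) gives $\omega(gf)=p$ and $\omega(fg)=P^\varphi$. With \eqref{eq:deals}, this proves both congruences for words. The first then holds for every $p$ by linearity.

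For the second, we induct on $\ell-k$, having just treated $\ell-k=0$. If $\ell>k$, then some $P_j$ is a commutator $[Q,R]$, and
\[
p=P_1\cdots P_{j-1}\,Q\,R\,P_{j+1}\cdots P_k-P_1\cdots P_{j-1}\,R\,Q\,P_{j+1}\cdots P_k.
\]
Apply the inductive hypothesis to these two products of $k+1$ brackets, and pair the deals that send each bracket to the same pile in both. If $Q$ and $R$ go to different piles, the paired terms are equal and cancel. If they go to the same pile, they are adjacent in it, and the difference of the paired terms is $P^\varphi$, where $\varphi$ sends $[Q,R]$ to that pile and the other brackets as before. Each $\varphi$ arises once in this way.
\end{proof}

\begin{prop}\label{prop:euler}
$\displaystyle G=\prod_{P\in\mathcal P}\frac{1}{1-y_{\deg P}\,\wt(P)}$.
\end{prop}

\begin{proof}
The standard products in $T_\gamma$ form a basis of it. List them by decreasing number of letters and, when the numbers of letters agree, by increasing number of factors. Say that $p=P_1\cdots P_k$ has \textbf{type} $(\lambda,\mu)$ if the degrees of its factors rearrange to $\lambda$ and its weight is $\zz_\mu\xx^\gamma$.

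Let $p$ have type $(\lambda,\mu)$. Each $P^\varphi$ is a reordering of $p$, so Theorem~\ref{thm:pbw} shows that it equals $p$ modulo earlier basis elements. By \eqref{eq:deals}, there are $\theta_\lambda(B_\alpha)$ deals $\varphi$. Words with more letters than $p$ also lie in the span of the earlier basis elements. So Lemma~\ref{lem:deal} gives, for $b=B_\alpha$ and hence for every $b\in A_n$,
\[
b\cdot p\equiv\theta_\lambda(b)\,p\qquad\text{and}\qquad p\cdot b\equiv\theta_\mu(b)\,p
\]
modulo earlier basis elements.

By \eqref{eq:idem}, the operator $t\mapsto E_\lambda\cdot t\cdot E_\mu$ on $T_\gamma$ is therefore triangular, with diagonal entry $1$ at the standard products of type $(\lambda,\mu)$ and $0$ at the others. It is idempotent, so its rank equals its trace. By Lemma~\ref{lem:words}, $[\yy_\lambda\zz_\mu\xx^\gamma]\,G$ is then the number of standard products in $T_\gamma$ of type $(\lambda,\mu)$. Since a standard product is determined by an arbitrary finite multiset of elements of $\mathcal P$, this number is also the coefficient of $\yy_\lambda\zz_\mu\xx^\gamma$ in the stated product.
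\end{proof}

\subsection{Final steps}
Call a series an \textbf{Euler product} if it has the form
\[
\prod_q\,(1-y_{\deg q}\,q)^{-c_q},
\]
where $q$ runs over the monomials of positive degree in the $x$'s and $z$'s, and the $c_q$ are nonnegative integers.

\begin{lemma}\label{lem:unique}
Two Euler products that agree at $\yy=1$ are equal.
\end{lemma}

\begin{proof}
The coefficient of $q$ at $\yy=1$ is $c_q$ plus a quantity that depends only on the $c_{q'}$ with $\deg q'<\deg q$. By induction on degree, the value at $\yy=1$ determines every $c_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:euler}, $G$ is an Euler product. Its value at $\yy=1$ is the total weight of all standard products, which equals the total weight of all words on $\mathcal A$. The letters of degree $d$ have total weight $z_dh_d$, so
\[
G\big|_{\yy=1}=\sum_{\substack{\text{compositions}\\ \alpha}}\zz_\alpha h_\alpha .
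\]
By \eqref{eq:F1}, this is also the value of $F$ at $\yy=1$.

It remains to see that $F$ is an Euler product. By the definition of $L_\rho$, the associativity of plethysm, and \eqref{eq:H},
\[
F=\prod_{\substack{\text{Lyndon}\\ w}}\ \prod_{m\ge1}\ \sum_{i\ge0}\big(y_{m|w|}\,\zz_w^{\,m}\big)^i\,h_i\big[L_m[h_w]\big]
=\prod_{\substack{\text{Lyndon}\\ w}}\ \prod_{m\ge1}\ \prod_q\frac1{1-y_{m|w|}\,q},
\]
where $q$ runs over the monomials of $\zz_w^{\,m}L_m[h_w]$, with multiplicity. Each such $q$ has degree $m|w|$, and only finitely many pairs $(w,m)$ give any one degree. So $F$ is an Euler product, and Lemma~\ref{lem:unique} gives $G=F$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:words}]
By Lyndon factorization, the numbers in the corollary are the coefficients of $\prod_v(1-y_{\deg v}\,\wt(v))^{-1}$, where $v$ runs over the Lyndon words on $\mathcal A$. This is an Euler product whose value at $\yy=1$ is again the total weight of all words. By Lemma~\ref{lem:unique}, it equals $G$.
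\end{proof}

\section{Generalizations}\label{sec:general}

Our argument depends on the fact that words can be concatenated, and in this form it is particular to type $A$. The topological route of \cite{Commins,CS} has the merit that its first step applies to every finite Coxeter group. Commins asks in \cite[\S6]{Commins} for a type $B$ analogue of Theorem~\ref{thm:main}. We do not address that question here, but Pang's triangularity lemma for hyperoctahedral descent operators \cite{PangB} suggests that the present approach may be worth trying.

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar and S. Mahajan. Hopf monoids in the category of species. In \textit{Hopf algebras and tensor categories}, Contemp. Math. 585, pages 17--124. Amer. Math. Soc., 2013. arXiv:1210.3120.

\bibitem{AMbook} M. Aguiar and S. Mahajan. \textit{Topics in hyperplane arrangements}. Math. Surveys Monogr. 226. Amer. Math. Soc., 2017.

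\bibitem{Bidigare} T. P. Bidigare. \textit{Hyperplane arrangement face algebras and their associated Markov chains}. PhD thesis, University of Michigan, 1997.

\bibitem{BHR} P. Bidigare, P. Hanlon, and D. Rockmore. A combinatorial description of the spectrum for the Tsetlin library and its generalization to hyperplane arrangements. \textit{Duke Math. J.}, 99:135--174, 1999.

\bibitem{Brown} K. S. Brown. Semigroups, rings, and Markov chains. \textit{J. Theoret. Probab.}, 13:871--938, 2000.

\bibitem{Commins} P. Commins. Invariant theory for the face algebra of the braid arrangement. \textit{Algebr. Comb.}, 8(2):421--468, 2025. Section and theorem numbers refer to arXiv:2404.00536.

\bibitem{CS} P. Commins and B. Steinberg. Left regular bands with symmetry. arXiv:2512.07070, 2025.

\bibitem{GR} A. M. Garsia and C. Reutenauer. A decomposition of Solomon's descent algebra. \textit{Adv. Math.}, 77:189--262, 1989.

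\bibitem{GeR} I. M. Gessel and C. Reutenauer. Counting permutations with given cycle structure and descent set. \textit{J. Combin. Theory Ser. A}, 64:189--215, 1993.

\bibitem{Lothaire} M. Lothaire. \textit{Combinatorics on words}. Cambridge University Press, 1997.

\bibitem{Macdonald} I. G. Macdonald. \textit{Symmetric functions and Hall polynomials}. Oxford University Press, second edition, 1995.

\bibitem{NT} J.-C. Novelli and J.-Y. Thibon. Free quasi-symmetric functions and descent algebras for wreath products, and noncommutative multi-symmetric functions. arXiv:0806.3682, 2008.

\bibitem{Pang} C. Y. A. Pang. Markov chains from descent operators on combinatorial Hopf algebras. arXiv:1609.04312, 2016.

\bibitem{PangB} C. Y. A. Pang. The eigenvalues of hyperoctahedral descent operators and applications to card-shuffling. arXiv:2108.09097, 2021.

\bibitem{Patras} F. Patras. L'alg\`ebre des descentes d'une big\`ebre gradu\'ee. \textit{J. Algebra}, 170:547--566, 1994.

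\bibitem{Reutenauer} C. Reutenauer. \textit{Free Lie algebras}. Oxford University Press, 1993.

\bibitem{Saliola} F. V. Saliola. On the quiver of the descent algebra. \textit{J. Algebra}, 320:3866--3894, 2008.

\bibitem{Schocker} M. Schocker. The module structure of the Solomon--Tits algebra of the symmetric group. \textit{J. Algebra}, 301:554--586, 2006.

\bibitem{Solomon} L. Solomon. A Mackey formula in the group ring of a Coxeter group. \textit{J. Algebra}, 41:255--264, 1976.

\bibitem{Stanley} R. P. Stanley. Some aspects of groups acting on finite posets. \textit{J. Combin. Theory Ser. A}, 32:132--161, 1982.

\bibitem{Thrall} R. M. Thrall. On symmetrized Kronecker powers and the structure of the free Lie ring. \textit{Amer. J. Math.}, 64:371--388, 1942.

\bibitem{UR} J.-C. Uyemura-Reyes. \textit{Random walk, semi-direct products, and card shuffling}. PhD thesis, Stanford University, 2002.

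\end{thebibliography}

\end{document}
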